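\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}

\title[Sobolev inequalities on the CR sphere]
{Improved and sharp Sobolev inequalities on the CR sphere
via the multipliers $1\pm tx_i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Yan's improved Sobolev inequality on the CR sphere
under moment constraints, and of the sharp inequality of Frank and Lieb with
all its equality cases. Both proofs cover every order, fractional or integral.
Both apply the Sobolev inequality, with its unknown best constant, to the
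functions $(1\pm tx_i)u$. Doing this repeatedly gives the improved inequality.
Doing it once, with $t$ small, gives the sharp one. We use no
concentration--compactness lemma, compact embedding, Euler--Lagrange equation
or prior existence theorem for extremals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorems}
Let $n\ge1$ and $0<\gamma<n+1$, and put
\[
Q=2n+2,\qquad s=\frac{n+1-\gamma}2,\qquad
p=\frac{2Q}{Q-2\gamma}=2+\frac\gamma s,\qquad \theta=\frac2p .
\]
Let $\Sp$ be the unit sphere of $\C^{n+1}=\R^Q$, with complex coordinates
$z_1,\dots,z_{n+1}$ and real coordinates $x_1,\dots,x_Q$. Norms are taken with
respect to the uniform probability measure $\sigma$, and functions may be
complex valued.

Recall that $L^2(\Sp)=\bigoplus_{j,k\ge0}\cH_{j,k}$, where $\cH_{j,k}$ consists
of the harmonic polynomials of bidegree $(j,k)$. Write $u=\sum u_{jk}$
accordingly, so that $u_{00}$ is the mean of $u$. The CR intertwining operator
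$A$ of order $2\gamma$ acts on $\cH_{j,k}$ as multiplication by
\[
e_{j,k}=\lambda_j\lambda_k,\qquad
\lambda_j=\frac{\Gamma(j+s+\gamma)}{\Gamma(j+s)}\asymp(j+1)^\gamma ;
\]
see \cite[Proposition A.1]{BFM}. Its quadratic form is
$E(u)=\sum e_{j,k}\|u_{jk}\|_2^2$. The Folland--Stein space $S^{\gamma,2}(\Sp)$
is the Hilbert space $H=\{u\in L^2:E(u)<\infty\}$, in which polynomials are
dense. Let $\Lambda$ be the largest constant such that
\begin{equation}\label{sob}
\Lambda\|u\|_p^2\le E(u)\qquad\text{for all }u\in H.
\end{equation}
It is classical that $\Lambda>0$ \cite{Fo}. The appendix recalls a short proof.

\begin{theorem}[Improved inequality]\label{A}
Let $\cG$ be any family of continuous functions on $\Sp$. Let $\cM$ be the set
of Borel probability measures $\mu$ on $\Sp$ with $\int g\,d\mu=0$ for all
$g\in\cG$, and put
\[
\Theta=\inf\Big\{\sum_x\mu(\{x\})^\theta:\ \mu\in\cM
\text{ is carried by a countable set}\Big\}\in[1,\infty].
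\]
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that
\[
\|u\|_p^2\le\Big(\frac1{\Lambda\Theta}+\varepsilon\Big)E(u)
+C(\varepsilon)\|u\|_2^2
\]
for all $u\in H$ satisfying $\int g|u|^p\,d\sigma=0$ for every $g\in\cG$.
\end{theorem}

When $\cG$ consists of the mean-zero polynomials of bidegree at most $(j,k)$,
this is Yan's theorem \cite[Theorem 1.1]{Y2}, and $1/\Lambda$ is the constant
called $C_{n,2\gamma}$ there. Yan uses a constant multiple of $\sigma$. This
rescales $\Lambda$, $\varepsilon$ and $C(\varepsilon)$ and leaves the statement
unchanged.

\begin{theorem}[Sharp inequality]\label{B}
We have
\[
\Lambda=\lambda_0^2=
\frac{\Gamma\big(\frac{n+1+\gamma}2\big)^2}{\Gamma\big(\frac{n+1-\gamma}2\big)^2}.
\]
Equality holds in \eqref{sob} if and only if
\[
u(z)=c\,|1-z\cdot\bar a|^{-(Q-2\gamma)/2},\qquad
c\in\C,\quad a\in\C^{n+1},\quad |a|<1 .
\]
Every local minimizer of $E(u)/\|u\|_p^2$ in $H\setminus\{0\}$ is of this form.
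Every minimizing sequence normalized in $L^p$ has, after applying CR
automorphisms, a subsequence that converges in $H$.
\end{theorem}

The constant and the optimizers are due to Frank and Lieb \cite{FL}, and for
$\gamma=1$ to Jerison and Lee \cite{JL}. Theorem~\ref{B} contains the main
application in \cite{Y2}, namely Theorem 1.4 and Proposition 4.1 there.

\subsection{Previous proofs}
On the round sphere, inequalities like Theorem~\ref{A} are due to Aubin
\cite{Au} for first moments and to Hang and Wang \cite{HW1} for higher moments.
Yan's proof follows \cite{HW1}. It argues by contradiction from a
concentration--compactness lemma for $A$, for whose proof \cite{Y2} refers to
the case of integer order \cite[Lemma 3.1]{Y1}. That proof uses the
Brezis--Lieb lemma, compact embeddings to move cutoffs past the operator, and
Lions' lemma on reverse H\"older inequalities for measures. Ren and Yang
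\cite{RY} adapt the Hang--Wang argument to the quaternionic sphere.

For the gradient norm on the round sphere, Zhou and Zou \cite{ZZ} recently gave
a quantitative proof. It uses a carefully chosen partition of unity and an
analysis of measures that almost satisfy the constraints. In that setting one
can even take $\varepsilon=0$ in some cases \cite{FJWX,WYY,ZZ}, a question we do
not address.

There are three earlier routes to the sharp inequality for all $\gamma$.
\begin{itemize}
\item Frank and Lieb \cite{FL} prove that an optimizer $u$ exists, by a
compactness analysis on the Heisenberg group. They move its center of mass to
the origin and test the second variation with the functions $x_iu$. They
conclude with an eigenvalue inequality obtained from the Funk--Hecke formula.
\item Hang and Wang \cite{HW2} replace the existence step by subcritical
approximation. They construct subcritical extremals, show from the
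Euler--Lagrange equation that these are centered, apply the second variation and
the Frank--Lieb eigenvalue inequality, and pass to the limit. This yields the
sharp constant. The equality cases need a further argument.
\item Yan \cite{Y2} deduces existence from Theorem~\ref{A} and the Brezis--Lieb
lemma. Following Case \cite{Ca}, Yan then replaces the eigenvalue computation by
a commutator identity.
\end{itemize}

\subsection{What is new}
Our contribution is the two proofs, which are independent of each other.

For Theorem~\ref{A} we localize with \emph{products of the affine functions
$2\pm x_i$}. The localization error is then controlled by iterating one exact
identity, so no commutator estimate for fractional operators and general cutoffs
is needed. The concentration--compactness lemma is replaced by one use of
Jensen's inequality and one of H\"older's. The constant $\Theta$ then appears by
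monotone convergence. The only compactness used is that of the probability
measures on $\Sp$. For first moments even this is unnecessary, and we obtain an
explicit $C(\varepsilon)$.

For Theorem~\ref{B} we take a \emph{second difference at an arbitrary centered
function}, in place of the second variation at an optimizer. The error is
$O(t^4)$ uniformly in the function. The resulting inequality \eqref{key} gives
the constant, the optimizers and the convergence of minimizing sequences at
once. The existence step, critical or subcritical, of all three proofs above
disappears. So does the reduction to positive functions.

The following ideas are borrowed. Centering goes back to Hersch \cite{He}, and
its combination with the test functions $x_iu$ is taken from \cite{FL}.
Lemma~\ref{id} is a form of Yan's commutator identity, and we include its short
proof, which is Yan's computation. Summing Sobolev inequalities over a partition
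of unity is Aubin's method. Besides textbook facts, the only result we quote is
the CR invariance of $A$. This is its defining property, and it is needed only
for Theorem~\ref{B}.

\section{Multiplication by the coordinates}

Note that $s>0$ and $n-s=s+\gamma-1=(n-1+\gamma)/2>0$. Put
\[
\rho_{jk}=\frac{s}{j+s}\cdot\frac{n-s}{k+n-s},\qquad
r_{jk}=\frac{\rho_{jk}+\rho_{kj}}2 .
\]

\begin{lemma}\label{id}
If $u\in H$, then $x_iu\in H$ for every $i$, and
\[
\sum_{i=1}^QE(x_iu)=E(u)+(p-2)\sum_{j,k}r_{jk}E(u_{jk}).
\]
\end{lemma}

\begin{proof}
Let $Y\in\cH_{j,k}$, $N=n+j+k$ and
$Y_l=\partial Y/\partial\bar z_l\in\cH_{j,k-1}$. (If $k=0$, then $Y_l=0$ and the
terms with index $k-1$ below are absent.) With
$\Delta=\sum_l\partial_{z_l}\partial_{\bar z_l}$ we have $\Delta(z_lY)=Y_l$ and
$\Delta(|z|^2Y_l)=NY_l$. Hence $z_lY-|z|^2Y_l/N\in\cH_{j+1,k}$, and on $\Sp$
\[
A(z_lY)=e_{j+1,k}\,(z_lY-Y_l/N)+e_{j,k-1}\,Y_l/N .
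\]
Multiply by $\bar z_l$ and sum, using $\sum_l\bar z_lY_l=kY$. Since
$\lambda_{j+1}/\lambda_j=1+\frac\gamma{j+s}$ and
$\lambda_{k-1}/\lambda_k=1-\frac\gamma{k+n-s}$, we get
\begin{align*}
\sum_l\bar z_lA(z_lY)&=\frac{(n+j)e_{j+1,k}+k\,e_{j,k-1}}N\,Y\\
&=\Big[1+\frac\gamma N\Big(\frac{n+j}{j+s}-\frac k{k+n-s}\Big)\Big]AY
=\big[1+(p-2)\rho_{jk}\big]AY .
\end{align*}
Thus $\sum_lE(z_lu)=E(u)+(p-2)\sum\rho_{jk}E(u_{jk})$ for every polynomial $u$.
Complex conjugation preserves $E$ and exchanges $j$ and $k$, so
$\sum_lE(\bar z_lu)$ is given by the same formula with $\rho_{kj}$. By the
parallelogram law, the average of these two sums is $\sum_iE(x_iu)$. This proves
the identity for polynomials. It shows that multiplication by $x_i$ is bounded
in the norm of $H$, so the identity extends by density.
\end{proof}

Clearly $r_{jk}\to0$ as $j+k\to\infty$. So for every $\eta>0$ the number
$C_\eta=\max_{j,k}\big((p-2)r_{jk}-\eta\big)_+e_{j,k}$ is finite, and
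\begin{equation}\label{high}
\sum_iE(x_iu)\le(1+\eta)E(u)+C_\eta\|u\|_2^2 .
\end{equation}
Also $r_{00}=1$, while $r_{jk}\le r_{10}<1$ for $(j,k)\ne(0,0)$. So, with
$\kappa=(p-2)(1-r_{10})>0$,
\begin{equation}\label{gap}
\sum_iE(x_iu)\le(p-1)E(u)-\kappa E(u-u_{00}).
\end{equation}
We use \eqref{high} for Theorem~\ref{A} and \eqref{gap} for Theorem~\ref{B}.
Each is combined with the parallelogram law in the form
\begin{equation}\label{par}
\frac12\sum_{i,\pm}E\big((1\pm tx_i)u\big)=Q\,E(u)+t^2\sum_iE(x_iu).
\end{equation}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection*{Step 1: a partition of unity}
Denote the $2Q$ positive functions $(2\pm x_i)/\sqrt{8Q+2}$ by $\chi_\alpha$.
For a word $w=(\alpha_1,\dots,\alpha_m)$ put
$\chi_w=\chi_{\alpha_1}\cdots\chi_{\alpha_m}$. Then, for $x,y\in\Sp$,
\begin{equation}\label{kernel}
\sum_{|w|=m}\chi_w(x)\chi_w(y)=K(x,y)^m,\qquad
K(x,y)=\frac{4Q+\sum_ix_iy_i}{4Q+1}.
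\end{equation}
We have $0<K\le1$, with $K(x,y)=1$ exactly when $x=y$. In particular
$\sum_{|w|=m}\chi_w^2=1$.

By \eqref{par} with $t=\frac12$ and \eqref{high},
\[
\sum_\alpha E(\chi_\alpha u)=\frac{4Q\,E(u)+\sum_iE(x_iu)}{4Q+1}
\le(1+\eta)E(u)+C_\eta\|u\|_2^2 .
\]
Since $\sum_{|w|=m}\|\chi_wu\|_2^2=\|u\|_2^2$, induction on $m$ gives
\begin{equation}\label{iter}
\sum_{|w|=m}E(\chi_wu)\le(1+\eta)^m\big(E(u)+mC_\eta\|u\|_2^2\big).
\end{equation}

\subsection*{Step 2: Jensen and H\"older}
For a probability measure $\mu$ on $\Sp$ define
\[
f_m^\mu(x)=\int K(x,y)^m\,d\mu(y),\qquad
I_m(\mu)=\int (f_m^\mu)^{\theta-1}\,d\mu .
\]
Put $b_w=\int\chi_w\,d\mu$. By \eqref{kernel},
$f_m^\mu=\sum_{|w|=m}\chi_w^2\cdot(b_w/\chi_w)$. The weights $\chi_w^2$ sum to
$1$ and $\tau\mapsto\tau^{\theta-1}$ is convex, so
\[
(f_m^\mu)^{\theta-1}\le\sum_{|w|=m}\chi_w^2\,(b_w/\chi_w)^{\theta-1}
=\sum_{|w|=m}(\chi_w^p)^\theta\,(\chi_w/b_w)^{1-\theta}.
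\]
Integrate and apply H\"older's inequality. Since $\int(\chi_w/b_w)\,d\mu=1$,
\[
I_m(\mu)\le\sum_{|w|=m}\Big(\int\chi_w^p\,d\mu\Big)^\theta .
\]
If $u\in H$, $\|u\|_p=1$ and $\mu=|u|^p\sigma$, the right side is
$\sum_w\|\chi_wu\|_p^2$. Applying \eqref{sob} to each $\chi_wu$ and using
\eqref{iter}, we obtain
\begin{equation}\label{master}
\Lambda\,I_m(|u|^p\sigma)\le(1+\eta)^m\big(E(u)+mC_\eta\|u\|_2^2\big).
\end{equation}

\subsection*{Step 3: the choice of $m$}
As $m\to\infty$, $f_m^\mu(x)$ decreases to $\mu(\{x\})$. By monotone
convergence,
\[
I_m(\mu)\uparrow\int\mu(\{x\})^{\theta-1}\,d\mu(x)=
\begin{cases}
\sum_x\mu(\{x\})^\theta&\text{if $\mu$ is carried by a countable set},\\
+\infty&\text{otherwise}.
\end{cases}
\]
For $\mu\in\cM$ the limit is at least $\Theta$ in both cases.

The set $\cM$ is weak-$*$ compact. Each $I_m$ is weak-$*$ continuous, because
$f_m^\mu$ is a polynomial of degree at most $m$ whose coefficients depend
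continuously on $\mu$, and $f_m^\mu\ge\min K^m>0$.

Fix $T\in(0,\Theta)$ with $1/(\Lambda T)<1/(\Lambda\Theta)+\varepsilon$. The open
sets $\{I_m>T\}$ increase with $m$ and cover $\cM$, so one of them contains
$\cM$. Fix this $m$, and then choose $\eta>0$ so small that
\[
\frac{(1+\eta)^m}{\Lambda T}\le\frac1{\Lambda\Theta}+\varepsilon .
\]
If $u$ satisfies the constraints and $\|u\|_p=1$, then $|u|^p\sigma\in\cM$, and
\eqref{master} gives
\[
1\le\Big(\frac1{\Lambda\Theta}+\varepsilon\Big)
\big(E(u)+mC_\eta\|u\|_2^2\big).
\]
By homogeneity, this proves Theorem~\ref{A}.\qed

\begin{remark}[First moments]
Call $u$ \emph{centered} if $\int x_i|u|^p\,d\sigma=0$ for all $i$. For such $u$,
Step 3 can be skipped. Put $q=\frac{4Q-1}{4Q+1}$. Since $K^m$ is a convex
function of $\tau=\sum x_iy_i\in[-1,1]$, we have
$K^m\le\frac{1+\tau}2+q^m\frac{1-\tau}2$. Hence $f_m^\mu\le(1+q^m)/2$ whenever
the first moments of $\mu$ vanish. As $1-\theta=\gamma/(n+1)$, \eqref{master}
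gives
\[
\Lambda\Big(\frac2{1+q^m}\Big)^{\gamma/(n+1)}\|u\|_p^2
\le(1+\eta)^m\big(E(u)+mC_\eta\|u\|_2^2\big)
\]
for all centered $u$, all $m\ge1$ and all $\eta>0$. This is an explicit form of
\cite[Corollary 1.2]{Y2}.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{secB}

For $a\in\C^{n+1}$ with $|a|<1$, put $\beta=\sqrt{1-|a|^2}$ and
\[
\phi_a(z)=\frac{a-\beta z-(1+\beta)^{-1}(z\cdot\bar a)\,a}{1-z\cdot\bar a},
\qquad
J_a(z)=\Big(\frac{\beta}{|1-z\cdot\bar a|}\Big)^{Q},
\qquad
U_au=J_a^{1/p}\,(u\circ\phi_a).
\]
The map $\phi_a$ is the standard involutive automorphism of the ball
\cite[\S2.2]{Rud}. It restricts to a CR automorphism of $\Sp$ with Jacobian
$J_a$. The intertwining property of $A$ \cite[Proposition A.1]{BFM} states that
$A(U_au)=J_a^{1-1/p}\,(Au)\circ\phi_a$ for smooth $u$. By a change of variables
and density, for all $u\in H$,
\[
U_aU_au=u,\qquad \|U_au\|_p=\|u\|_p,\qquad E(U_au)=E(u).
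\]

\begin{lemma}[Centering; cf.\ \cite{He,FL}]\label{center}
If $\|u\|_p=1$, then $U_au$ is centered for some $a$ with $|a|<1$.
\end{lemma}

\begin{proof}
A change of variables gives
$\int z\,|U_au|^p\,d\sigma=\int\phi_a\,|u|^p\,d\sigma=:F(a)$. For $|a|=1$ the
formula for $\phi_a(z)$ still makes sense when $z\ne a$, and its value is $a$.
By dominated convergence, $F$ is continuous on the closed ball and is the
identity on its boundary. By Brouwer's theorem, $F$ has a zero in the open ball.
\end{proof}

\begin{lemma}\label{second}
There is a constant $M=M(n,\gamma)$ such that, for every centered $u\in H$ with
$\|u\|_p=1$ and every $0<t\le\frac12$,
\begin{equation}\label{key}
\kappa\,E(u-u_{00})\le\frac{Q+p}{t^2}\,\big(E(u)-\Lambda\big)+M\Lambda t^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=|u|^p\sigma$. For $|t|\le\frac12$ put
\[
h_i(t)=\int(1+tx_i)^p\,d\mu,\qquad
g_i(t)=h_i(t)^{2/p}=\|(1+tx_i)u\|_p^2 .
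\]
We have $h_i(0)=1$, and $h_i'(0)=0$ because $u$ is centered. Hence $g_i(0)=1$ and
$g_i''(0)=2(p-1)\int x_i^2\,d\mu$.

Since $\frac12\le1+tx_i\le\frac32$ and $\mu$ is a probability measure, the
functions $h_i$ and $1/h_i$ and the first four derivatives of $h_i$ are bounded
in terms of $p$ alone. So the same is true of $g_i^{(4)}$. Taylor's formula and
$\sum x_i^2=1$ give
\[
\frac12\sum_{i,\pm}g_i(\pm t)\ge Q+(p-1)t^2-Mt^4,
\]
with $M$ independent of $u$. Now apply \eqref{sob} to each $(1\pm tx_i)u$, and
then use \eqref{par} and \eqref{gap}:
\begin{align*}
\Lambda\big(Q+(p-1)t^2-Mt^4\big)
&\le\frac12\sum_{i,\pm}E\big((1\pm tx_i)u\big)\\
&\le\big(Q+(p-1)t^2\big)E(u)-\kappa t^2E(u-u_{00}).
\end{align*}
Since $E(u)\ge\Lambda$, rearranging gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\|u_\ell\|_p=1$ and $E(u_\ell)\to\Lambda$. By Lemma~\ref{center} we may
assume that each $u_\ell$ is centered. Let $c_\ell$ be its mean. In \eqref{key}
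let first $\ell\to\infty$ and then $t\to0$. This gives $E(u_\ell-c_\ell)\to0$.
Since $\Lambda>0$, also $\|u_\ell-c_\ell\|_p\to0$, and so $|c_\ell|\to1$. Thus a
subsequence of $(u_\ell)$ converges in $H$ to a constant of modulus one, and
\[
\Lambda=E(1)=\lambda_0^2 .
\]

It follows that all the functions $c\,U_a1$ give equality in \eqref{sob}. These
are the functions in the statement, because $Q/p=(Q-2\gamma)/2$. Conversely, let
$u$ give equality, with $\|u\|_p=1$, and choose $a$ so that $v=U_au$ is centered.
Letting $t\to0$ in \eqref{key} shows that $v$ is a constant $c$. Hence
$u=c\,U_a1$.

Finally, if $u$ is only a local minimizer, then so is $v$. By Lemma~\ref{id},
$(1\pm tx_i)v\to v$ in $H$ as $t\to0$. So for small $t$ these functions satisfy
\eqref{sob} with $E(v)$ in place of $\Lambda$. The proof of Lemma~\ref{second}
then gives $\kappa E(v-v_{00})\le M\,E(v)\,t^2$, and again $v$ is constant.
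\end{proof}

\section{The round sphere}

The same argument proves the sharp inequality of Lieb \cite{Li} in Beckner's
form \cite{Be}, which is \cite[Theorem 1.5]{Y2}. On $\Sp^n\subset\R^{n+1}$ let
$0<\gamma<n/2$, $s=n/2-\gamma$ and $p=n/s$. Let $A$ act on spherical harmonics of
degree $h$ by $e_h=\Gamma(h+n-s)/\Gamma(h+s)$.

If $Y$ is a homogeneous harmonic polynomial of degree $h\ge1$, then
$x_iY-|x|^2\partial_iY/(2h+n-1)$ is harmonic. As in Lemma~\ref{id},
\[
\sum_ix_iA(x_iY)=\frac{(h+n-1)e_{h+1}+h\,e_{h-1}}{2h+n-1}\,Y
=\big[1+(p-2)r_h\big]AY,
\]
where
\[
r_h=\frac s{h+s}\cdot\frac{n-1-s}{h+n-1-s}.
\]
For $h=0$ the left and right sides agree with $r_0=1$, because $e_1/e_0=p-1$.
Since $r_h\to0$ and $\sup_{h\ge1}r_h<1$, both \eqref{high} and \eqref{gap} hold.

The classical Sobolev embedding gives $\Lambda>0$. Conformal invariance holds
with the involutions and Jacobians
\[
\phi_a(x)=a+(1-|a|^2)\frac{a-x}{|a-x|^2},\qquad
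J_a(x)=\Big(\frac{1-|a|^2}{|a-x|^2}\Big)^n .
\]
Sections \ref{secA} and \ref{secB} now apply, with the number $Q$ of coordinates
replaced by $n+1$. They give Theorem~\ref{A} on $\Sp^n$. They also give
$\Lambda=e_0$, with equality exactly for the functions $c\,|x-a|^{2\gamma-n}$,
$|a|<1$.

\appendix
\section{Positivity of $\Lambda$}

For completeness we prove the non-sharp inequality on the CR sphere, by the
spectral splitting argument of Rumin \cite{Rum}. Below, $C$ and $c$ denote
positive constants depending only on $n$ and $\gamma$. The dimension of
$\cH_{j,k}$ is
\[
d_{jk}=\frac{j+k+n}n\binom{j+n-1}j\binom{k+n-1}k
\le C\big((j+1)(k+1)\big)^{n-1}(j+k+2),
\]
and unitary invariance gives $\|Y\|_\infty^2\le d_{jk}\|Y\|_2^2$ for
$Y\in\cH_{j,k}$.

Let $E(u)=1$, and for $\tau>0$ put $u^\tau=\sum_{e_{j,k}\le\tau}u_{jk}$. Use the
Cauchy--Schwarz inequality and the symmetry in $j,k$, and shift both indices by
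one:
\[
\|u^\tau\|_\infty^2\le\sum_{e_{j,k}\le\tau}\frac{d_{jk}}{e_{j,k}}
\le C\sum_{k\ge1}k^{n-1-\gamma}\sum_{1\le j\le C\tau^{1/\gamma}/k}j^{n-\gamma}
\le C\tau^{2s/\gamma}\sum_{k\ge1}k^{-2}.
\]
The last step uses $n-\gamma+1=2s>0$. Hence $|u^\tau|\le C\tau^{s/\gamma}$, and
\[
1=\int_0^\infty\|u-u^\tau\|_2^2\,d\tau
\ge\int_{\Sp}\int_0^\infty\big(|u|-C\tau^{s/\gamma}\big)_+^2\,d\tau\,d\sigma
=c\int_{\Sp}|u|^{2+\gamma/s}\,d\sigma=c\,\|u\|_p^p .
\]
Therefore $\Lambda>0$.

\end{document}
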